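\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Range}{\mathrm{Range}}
\newcommand{\Avoid}{\textnormal{\textsc{Avoid}}}
\newcommand{\PartialHard}{\textnormal{\textsc{Partial-Hard}}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\SNP}{\mathsf{SearchNP}/\mathrm{poly}}
\newcommand{\calC}{\mathcal{C}}
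\newcommand{\calP}{\mathcal{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Kraj}{Kraj\'{\i}\v{c}ek}

\title{Proof Complexity Generators of Any Stretch from One Demi-Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{demi-bit} is a generator $G:\bits^n\to\bits^{n+1}$ for which no small nondeterministic circuit can certify ``$y\notin\Range(G)$'' on a noticeable fraction of the strings $y$. A \emph{proof complexity generator} meets the stronger demand that not even one such statement has a short proof. Several recent works, most recently that of Li, Ren, and Zhong, turn demi-bits generators into proof complexity generators, but never gain output bits in doing so. From one demi-bit, the best known output length was $n+n^{1-\Omega(1)}$.

We remove this limit. One demi-bit yields proof complexity generators of \emph{every polynomial stretch}, secure against all proof systems and pseudo-surjective for any prescribed polynomial number of rounds. It suffices that the number of uncertifiable strings exceeds $2^n$ by a factor of $1+1/\poly(n)$. The proof shows that hard generators can be composed, as long as each copy has its own key. We also obtain the following.
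\begin{itemize}
\item Unconditionally, Range Avoidance with one bit of stretch has polynomial-size nondeterministic circuits if and only if it has them for some polynomial stretch.
\item Demi-bits generators in $\NC^0$ with $(1+\eps)n$ outputs make $\NC^0$-$\Avoid$ hard at every linear stretch. With $n^{1+\eps}$ outputs, they make it hard at every polynomial stretch.
\item One demi-bit makes it hard to construct partial truth tables of high circuit complexity.
\end{itemize}
For the second item we extend Pajor's Lemma to products of arbitrary alphabets, and obtain zero-error dispersers of constant locality that lose only an $\eps$ fraction of the input length.
\end{abstract}

\section{Introduction}

In the \emph{Range Avoidance} problem ($\Avoid$)~\cite{KKMP21}, we are handed a circuit $C$ with $n$ inputs and $M>n$ outputs and must name a string outside its range. Many explicit construction problems reduce to it~\cite{Kor21,RSW22}. The problem can only become easier as the \emph{stretch} $M$ grows, so the strongest hardness results are those for large $M$.

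Given an $\NP$ oracle, the stretch does not matter. Korten~\cite{Kor21} reduces the case $M=n+1$ to any polynomial $M$ by composing $C$ with itself and using the oracle to undo the composition one step at a time. A nondeterministic algorithm cannot imitate this directly. It can guess preimages, but the reduction stops at a string that has no preimage, and the algorithm cannot verify this. We show that non-uniform nondeterministic algorithms can nevertheless do without the oracle, and we draw the consequences for proof complexity.

\subsection{How Much Stretch Does a Demi-Bit Give?}

Let $G:\bits^n\to\bits^N$ be efficiently computable, with $N>n$. Following Rudich~\cite{Rud97}, $G$ is a \emph{demi-bits generator} if every small nondeterministic circuit that rejects all of $\Range(G)$ also rejects almost all of $\bits^N$. Rudich conjectured that such generators exist for $N=n+1$. A \emph{proof complexity generator}~\cite{ABRW04,Kra01} against a proof system $\calP$ is a generator for which no statement ``$y\notin\Range(G)$'' has a short $\calP$-proof. Such generators are exactly the hard instances of $\Avoid$ for nondeterministic algorithms~\cite{RSW22}.

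\paragraph{From demi-bits to proof complexity generators.} The first hardness results for $\Avoid$ rested on obfuscation~\cite{ILW23} and on variants of LWE and LPN~\cite{CL24}. Three later constructions start from a general demi-bits generator $G$.
\begin{itemize}
\item Ren, Wang, and Zhong~\cite{RWZ26} hash the output of $G$. They also obtain pseudo-surjectivity, an interactive strengthening of hardness, for a limited number of rounds. The stretch they require of $G$ is not known to follow from a demi-bit (see~\cite[Section 2]{Kra26}).
\item Ilango~\cite{Ila25} adds to $G(x)$ one of several random shifts, chosen by a few extra seed bits.
\item Li, Ren, and Zhong~\cite{LRZ26} prove, as their main theorem, that if $N$ is a large enough multiple of $n$, then a random constant fraction of the outputs of $G$ is a proof complexity generator with constant probability. They also show that $cn2^n$ uncertifiable strings, for a constant $c$, suffice for a generator with $n+O(1)$ outputs.
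\end{itemize}

\paragraph{The stretch barrier.} Each of these generators has at most as many outputs as $G$. One could try to stretch $G$ first, but the best known result, due to Tzameret and Zhang~\cite{TZ24}, reaches only $n+n^{1-\Omega(1)}$. One could instead try to iterate the proof complexity generator. This has been done for generators with a stronger property than plain hardness, called iterability, which has been verified for particular generators and weak proof systems~\cite{Kra04,Raz15,GGRT26}. To our knowledge, the following was open.

\begin{question}
Does a demi-bit imply a proof complexity generator with $2n$ outputs? With $n^{100}$ outputs?
\end{question}

\subsection{Our Results}

\subsubsection{Any Stretch from One Demi-Bit}

\begin{theorem}[Main; informal version of Theorem~\ref{thm:main}]\label{thm:intro}
Let $G:\bits^n\to\bits^N$ have polynomial size. Suppose that every polynomial-size nondeterministic circuit that rejects $\Range(G)$ rejects at least $(1+1/\poly(n))2^n$ strings. Then there is a seed length $a=\poly(n)$ such that, for all polynomials $M$ and $k$, one can efficiently sample from $G$ a circuit
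\[C:\bits^a\to\bits^{M(n)}\]
with the following property. For each proof system $\calP$, with probability at least $1-2^{-n}$, the circuit $C$ is a proof complexity generator against $\calP$, and is even $k(n)$-round pseudo-surjective. If $G$ is a demi-bit, then $a=O(n\log n)$.
\end{theorem}

Compared with the main theorem of~\cite{LRZ26}, the hypothesis needs one bit of stretch instead of a constant factor, and the output length is unrestricted instead of a fraction of $N$. Compared with their result on barely non-trivial generators, the threshold drops from $cn2^n$ to $(1+1/\poly(n))2^n$. It cannot drop to $2^n$, which every injective function attains.

\begin{proof}[Proof Idea]
Known techniques, together with a direct product, give a family $\{C_f\}$ of generators with one bit of stretch on which every errorless nondeterministic algorithm for $\Avoid$ fails for most keys $f$. The new step is composition. Let $A$ be an errorless algorithm for the instances $C_{f_1}\circ C_{f_2}$, with lengths chosen to match.

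Define an algorithm for the inner generator. Given $f_2$, it guesses $f_1$ and $x$, and outputs $x$ if $A$ can output $C_{f_1}(x)$. This algorithm is errorless, so for most $f_2$ it has no accepting path. Fix such an $f_2$. Having no accepting path means that, \emph{for every $f_1$}, the algorithm $A$ never outputs an element of $\Range(C_{f_1})$. So $A$, with $f_2$ hardwired, is an errorless algorithm for the outer generator, and it fails for most $f_1$.

Thus the failure of one algorithm is the soundness of the next. The algorithms do not grow from step to step, so the argument handles polynomially many copies.
\end{proof}

The pattern of guessing a prefix and hardwiring a suffix comes from the direct product argument of~\cite{TZ24}. The tree we build is that of~\cite{GGM86}, and undoing it by successive inversions is as in~\cite{Kra04,Kor21}. Our contribution is that independent keys let these ideas combine under plain hardness (Lemma~\ref{lem:fresh}).

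\paragraph{Consequences.} The complexity of $\Avoid$ for polynomial-size nondeterministic circuits does not depend on the stretch (Corollary~\ref{cor:equiv}). Given one demi-bit, $\Avoid$ on circuits of size $\sigma$ stays hard even with $\sigma^{1-\eps}$ adaptive inversion queries (Corollary~\ref{cor:rounds}); see~\cite[Remark 5.3]{KLOR26} for a recent discussion of such query bounds. One demi-bit also makes it hard to construct hard partial truth tables (Theorem~\ref{thm:partial}).

\subsubsection{Local Generators and Local Dispersers}

A virtue of~\cite{LRZ26} is that projections preserve $\NC^0$. Our composition uses only wires, so it preserves $\NC^0$ at constant depth.

\begin{theorem}[Informal version of Theorems~\ref{thm:wires} and~\ref{thm:nc0}]
Let $G:\bits^n\to\bits^N$ be a demi-bits generator in $\NC^0$, and let $\eps>0$ and $c$ be constants.
\begin{itemize}
\item If $N\ge 6n$, a depth-$D$ tree of random projections of $G$ is, with high probability, a proof complexity generator with $n\lfloor N/3n\rfloor^D$ outputs.
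\item If $N\ge n^{1+\eps}$, then $\NC^0$-$\Avoid$ is hard at stretch $n^c$.
\item If $N=\lceil(1+\eps)n\rceil$, then $\NC^0$-$\Avoid$ is hard at stretch $cn$.
\end{itemize}
\end{theorem}

The case $D=1$ of the first item is the construction of~\cite{LRZ26}. The last item is out of reach of the projection argument: the strings of weight at most $N/2$ fill half the cube, yet shatter no set of more than $N/2$ coordinates. We replace projections by maps that compress each block of constantly many bits.

\begin{theorem}[Informal version of Theorem~\ref{thm:local}]
For every $\eps>0$ and all large $N$, every set $H\subseteq\bits^N$ with $|H|\ge 2^{m+\eps N}$ is mapped onto $\bits^m$ by a function of locality $O(\eps^{-1}\log\eps^{-1})$.
\end{theorem}

Like the main theorem of~\cite{LRZ26}, this applies to one proof system at a time, including resolution. It keeps $(1-\eps)N$ output bits (Theorem~\ref{thm:fixed}).

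\subsection{Interlude: Does This Stretch the Demi-Bit Itself?}

It does not. The key of our generator is longer than its output, and Proposition~\ref{prop:key} shows that a long key is unavoidable. So moving the key into the seed does not give a demi-bits generator of large stretch. Whether demi-bits can be stretched to linear length, and whether they rule out $\NP$-natural proofs for total functions~\cite{Rud97,TZ24}, remain open.

Composition also has a price. It uses the security of $G$ against all small nondeterministic circuits, and it applies $G$ many times. If $G$ is secure against only one fixed proof system, then Theorem~\ref{thm:fixed} applies but Theorem~\ref{thm:intro} does not.

\section{Preliminaries}

Circuits have fan-in two, and the size of a circuit counts its inputs and outputs as well as its gates. Logarithms are binary. A hypothesis $S\ge\poly(t)$ means $S\ge t^c$ for a sufficiently large absolute constant $c$. A function is \emph{$r$-local} if each output bit depends on at most $r$ input bits. We write $\Avoid[n,M]$ for $\Avoid$ with $n$ inputs and $M$ outputs. A search problem is in $\SNP$ if it has polynomial-size nondeterministic circuits that have an accepting path on every input and print a correct solution on every accepting path.

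\subsection{Demi-Bits Generators}

\begin{definition}[Weak Demi-Bits Generators~\cite{LRZ26}]
An \emph{adversary} for $G:\bits^n\to\bits^N$ is a nondeterministic circuit on $\bits^N$ that rejects every string in $\Range(G)$. We call $G$ \emph{$(S,K)$-weak} if every adversary of size at most $S$ rejects at least $K$ strings.
\end{definition}

A polynomial-size family with $N>n$ is a \emph{$K(n)$-weak demi-bits generator} if it is $(n^c,K(n))$-weak for every constant $c$ and all large $n$. It is a \emph{demi-bits generator} if this holds with $K=(1-n^{-c})2^N$, and a \emph{demi-bit} if moreover $N=n+1$. It is \emph{barely non-trivial} if it is $(1+1/p(n))2^n$-weak for some polynomial $p$. Every demi-bits generator is barely non-trivial, with $p=2$. Rudich's conjecture asserts more than we need, namely a demi-bit secure against size $2^{n^{\Omega(1)}}$.

\subsection{Keyed Generators and Solvers}

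A \emph{keyed generator} $\calC=\{C_f:\bits^a\to\bits^m\}$ is a circuit computing $(f,x)\mapsto C_f(x)$, together with a distribution on the keys $f\in\bits^\kappa$. Its size is the size of that circuit.

\begin{definition}[Solvers and Hardness]
A \emph{$k$-round solver} for $\calC$ is a tuple of circuits $(V,B_1,\dots,B_k)$ such that, for all $f\in\bits^\kappa$ and all $w$ with $V(f,w)=1$, the system
\[C_f(x_j)=B_j(w,x_1,\dots,x_{j-1})\qquad(1\le j\le k)\]
has no solution $x_1,\dots,x_k$. A key $f$ \emph{defeats} the solver if $V(f,w)=0$ for all $w$.

We call $\calC$ \emph{$(S,\delta)$-hard for $k$ rounds} if every $k$-round solver of total size at most $S$ is defeated by a random key with probability at least $1-\delta$. When $k=1$ we simply say \emph{solver} and \emph{$(S,\delta)$-hard}.
\end{definition}

A solver $(V,B)$ is an errorless nondeterministic heuristic for $\Avoid$ on the instances $C_f$: it guesses $w$, checks it with $V$, and outputs $B(w)\notin\Range(C_f)$. In a $k$-round solver, $B_j$ proposes a string after seeing preimages of the earlier proposals, and some proposal must have no preimage. The string $w$ may contain the key. Repeating one proposal turns a solver into a $k$-round solver, with polynomial overhead.

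\subsection{Proof Complexity}

Let $\calP$ be a Cook--Reckhow proof system. A family of circuits $C$ is \emph{$k$-round pseudo-surjective} for $\calP$~\cite{Kra04,RWZ26} if, for all polynomial-size circuits $B_1,\dots,B_k$ and all large input lengths, the propositional encoding of
\[\bigvee_{j=1}^k C(x_j)\ne B_j(x_1,\dots,x_{j-1})\]
has no polynomial-size $\calP$-proof. The case $k=1$ says that $C$ is a proof complexity generator against $\calP$.

For a keyed generator $\calC$ and a length bound $\ell$, let $w$ consist of such circuits and a proof, of total length at most $\ell$. Let $V(f,w)$ check the proof for $C_f$, and evaluate the circuits in $w$ by universal circuits. This is a $k$-round solver of size polynomial in $\ell$, $k$, and the size of $\calC$. If $f$ defeats it, then $C_f$ has no such proof within length $\ell$. So it suffices to prove hardness against solvers.

\section{Disperser Families}

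We use the zero-error disperser families of~\cite{LRZ26}, with an optional $d$-bit selector as in~\cite{Ila25}.

\begin{definition}
A keyed function $h_f:\bits^N\times\bits^d\to\bits^m$ is a \emph{$(K,\delta)$-disperser family} if every $H\subseteq\bits^N$ with $|H|\ge K$ satisfies
\[\Pr_f\bigl[h_f(H\times\bits^d)=\bits^m\bigr]\ge 1-\delta.\]
\end{definition}

\subsection{Hashing with a Selector}

The following family combines the hashing of~\cite{RWZ26} with the covering argument of~\cite{Lau83,Ila25}.

\begin{lemma}\label{lem:hash}
Let the key consist of $2^d$ independent, uniformly random affine maps $f_i:\mathbb{F}_2^N\to\mathbb{F}_2^m$, and put $h_f(y,i):=f_i(y)$. This is a $(2^{m+1},2^{m-2^d})$-disperser family.
\end{lemma}
\begin{proof}
Fix $H$ with $|H|\ge 2^{m+1}$, a string $z\in\bits^m$, and an index $i$. The number of $y\in H$ with $f_i(y)=z$ is a sum of pairwise independent indicators. Its mean is at least $2$ and its variance is at most its mean, so by Chebyshev's inequality it is zero with probability at most $1/2$. Hence all $2^d$ maps miss $z$ with probability at most $2^{-2^d}$. Take a union bound over $z$.
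\end{proof}

\subsection{A Product Version of Pajor's Lemma}

Write $\mu(W)$ for the density of a subset $W$ in its ambient set. Consider a random function $h:\Sigma\to\Gamma$, where $\Sigma$ is a fixed finite set and the nonempty codomain $\Gamma$ may itself be random. Call $h$ \emph{covering} if
\[\Pr[h(W)=\Gamma]\ge\mu(W)\qquad\text{for every }W\subseteq\Sigma.\]

\begin{lemma}[Product Lemma]\label{lem:product}
If $h_1,\dots,h_q$ are independent and covering, then $h_1\times\dots\times h_q$ is covering.
\end{lemma}
\begin{proof}
By induction it suffices to treat $q=2$. Let $H\subseteq\Sigma_1\times\Sigma_2$, and put
\[H_u:=\{v:(u,v)\in H\},\qquad W:=\{u\in\Sigma_1:h_2(H_u)=\Gamma_2\}.\]
If $h_1(W)=\Gamma_1$, then $h_1\times h_2$ maps $H$ onto $\Gamma_1\times\Gamma_2$. The set $W$ is independent of $h_1$. So this event has probability at least
\[\Ex[\mu(W)]=\Ex_u\Pr[h_2(H_u)=\Gamma_2]\ge\Ex_u[\mu(H_u)]=\mu(H).\qedhere\]
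\end{proof}

The map on $\bits$ that keeps its input with probability $1/2$, and otherwise erases it, is covering. For this map the lemma says that $H\subseteq\bits^N$ shatters a uniformly random set of coordinates with probability at least $\mu(H)$. This is Pajor's Lemma~\cite{Paj85}, and the proof above generalizes its usual inductive proof. The classical extension to larger alphabets~\cite{KM78} selects coordinates; we instead compress all of them.

\subsection{Local Dispersers}

\begin{lemma}\label{lem:block}
For all $1\le b'\le b$ there is a covering random function $h:\bits^{b'}\to\bits^{v}$ whose output length $v$ satisfies $\Ex[2^{b'-v}]\le(2b+2)^2$.
\end{lemma}
\begin{proof}
Let $L:=\lceil\log(b+1)\rceil+1$, so that $2(b+1)\le 2^L<4(b+1)$. Draw $J\ge1$ with $\Pr[J=j]=2^{-j}$, and put $v:=\max\{0,b'-L-J\}$. Let $h$ output the first $v$ bits of a uniformly random permutation of $\bits^{b'}$. Since $b'-v\le L+\min\{J,b\}$,
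\[\Ex[2^{b'-v}]\le 2^L\,\Ex[2^{\min\{J,b\}}]=2^L(b+1)\le(2b+2)^2.\]

Let $W$ have density $\mu>0$, and condition on $J$. If $v=0$, then $h$ maps $W$ onto its one-point codomain. Otherwise each fiber of $h$ is a uniformly random set of size $2^{L+J}$. In either case,
\begin{equation}\label{eq:miss}
\Pr\bigl[h(W)\ne\bits^v\mid J\bigr]\le 2^b(1-\mu)^{2^{L+J}}.
\end{equation}
If $\mu\ge1/2$, the right side is at most $1-\mu$, because $2^{L+J}\ge b+1$.

If $\mu<1/2$, choose $j\ge1$ with $2^{-j-1}\le\mu<2^{-j}$. The event $J\ge j$ has probability $2^{1-j}>2\mu$. On this event $\mu2^{L+J}\ge b+1$, so the right side of~\eqref{eq:miss} is at most $2^be^{-(b+1)}\le1/2$. Thus $h(W)=\bits^v$ with probability at least $\mu$.
\end{proof}

\begin{theorem}[Local Disperser Family]\label{thm:local}
For all $1\le m\le N$ and $b\ge1$, there is a distribution on $b$-local maps $h:\bits^N\to\bits^m$ such that every $H\subseteq\bits^N$ satisfies
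\begin{equation}\label{eq:local}
\Pr\bigl[h(H)=\bits^m\bigr]\ \ge\ \frac{|H|-(2b+2)^{2\lceil N/b\rceil}\,2^m}{2^N}.
\end{equation}
\end{theorem}
\begin{proof}
Split the input into $q:=\lceil N/b\rceil$ blocks of at most $b$ bits, and apply Lemma~\ref{lem:block} independently to each. Let $v$ be the total output length. By Lemma~\ref{lem:product}, the resulting map sends $H$ onto $\bits^v$ with probability at least $|H|/2^N$. By independence and Markov's inequality,
\[\Pr[v<m]=\Pr[2^{N-v}>2^{N-m}]\le(2b+2)^{2q}\,2^{m-N}.\]
Let $h$ output the first $m$ bits if $v\ge m$, and $0^m$ otherwise.
\end{proof}

For a suitable $b=O(\eps^{-1}\log\eps^{-1})$ and all large $N$, we have $(2b+2)^{2\lceil N/b\rceil}\le2^{\eps N/2}$. The bound~\eqref{eq:local} is then positive whenever $|H|\ge2^{m+\eps N}$. If $\mu(H)\ge1-\beta$ and $m\le(1-\eps)N$, it is at least $1-\beta-2^{-\eps N/2}$. As the key of $h$ we use the list of the input positions and truth tables of its output bits.

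\section{Hardness of Range Avoidance}

\subsection{One Bit of Stretch}

The first lemma is the argument of~\cite[Theorem 4.1]{LRZ26}, with a selector added.

\begin{lemma}\label{lem:base}
Let $G:\bits^n\to\bits^N$ be $(S,K)$-weak, and let $h_f$ be a $(K,\delta)$-disperser family of size $t$. If $S\ge\poly(S'+t)$, then $C_f(x,i):=h_f(G(x),i)$ is $(S',\delta)$-hard.
\end{lemma}
\begin{proof}
Let $(V,B)$ be a solver of size at most $S'$. Let $A(y)$ guess $f,w,i$ and accept if $V(f,w)=1$ and $B(w)=h_f(y,i)$. If $y=G(x)$, then $h_f(y,i)\in\Range(C_f)$, so $A$ rejects. Hence $A$ is an adversary for $G$, and the set $H$ of strings it rejects has size at least $K$.

Suppose that $h_f(H\times\bits^d)=\bits^m$. If $V(f,w)=1$ for some $w$, then $B(w)=h_f(y,i)$ for some $y\in H$ and some $i$. Then $A$ accepts $y$, a contradiction. So every such $f$ defeats the solver.
\end{proof}

The next lemma is a counting form of the direct product argument of~\cite{TZ24}. Write $G^T(x_1,\dots,x_T):=(G(x_1),\dots,G(x_T))$.

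\begin{lemma}\label{lem:direct}
If $G$ has size $s$ and is $(S,K)$-weak, and $S\ge\poly(S'+Ts)$, then $G^T$ is $(S',K^T)$-weak.
\end{lemma}
\begin{proof}
Let $A$ be an adversary for $G^T$ of size at most $S'$. For $0\le j\le T$, let $H_j$ be the set of tuples $(y_{j+1},\dots,y_T)$ such that $A$ rejects $(G(x_1),\dots,G(x_j),y_{j+1},\dots,y_T)$ for all $x_1,\dots,x_j$. Then $H_T$ contains the empty tuple, and $H_0$ is the set of strings that $A$ rejects.

Fix $j\ge1$ and a tuple in $H_j$. Consider the circuit that, on input $y_j$, guesses $x_1,\dots,x_{j-1}$ and runs $A$ on $(G(x_1),\dots,G(x_{j-1}),y_j,\dots,y_T)$. It is an adversary for $G$, so it rejects at least $K$ strings $y_j$. Each of them extends the tuple to a member of $H_{j-1}$. Hence $|H_{j-1}|\ge K|H_j|$.
\end{proof}

\subsection{Composition with Fresh Keys}

\begin{lemma}[Fresh Key Lemma]\label{lem:fresh}
Let $\calC=\{C_f\}$ be an $(S,\delta)$-hard keyed generator of size $s$. Let $V,B_1,\dots,B_k$ be circuits of total size $S'$, where $S\ge\poly(S'+ks)$. Suppose that whenever $V(f_1,\dots,f_k,w)=1$, the system
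\begin{equation}\label{eq:system}
C_{f_j}(x_j)=B_j(w,x_1,\dots,x_{j-1})\qquad(1\le j\le k)
\end{equation}
has no solution. Then, with probability at least $(1-\delta)^k$ over independent keys $f_1,\dots,f_k$, we have $V(f_1,\dots,f_k,w)=0$ for all $w$.
\end{lemma}
\begin{proof}
For $0\le j\le k$, call a suffix $(f_{j+1},\dots,f_k)$ \emph{safe} if the following holds: for all $f_1,\dots,f_j\in\bits^\kappa$ and all $w$ with $V(f_1,\dots,f_k,w)=1$, the first $j$ equations of~\eqref{eq:system} have no solution. The empty suffix is safe by hypothesis.

Fix $j\ge1$ and a safe suffix $(f_{j+1},\dots,f_k)$. We build a solver $(V',B')$ for $\calC$, with this suffix hardwired. Its key is $f_j$, and its guess is
\[w'=(f_1,\dots,f_{j-1},\,w,\,x_1,\dots,x_{j-1}).\]
Let $V'(f_j,w')=1$ if and only if $V(f_1,\dots,f_k,w)=1$ and $x_1,\dots,x_{j-1}$ satisfy the first $j-1$ equations. Let $B'(w'):=B_j(w,x_1,\dots,x_{j-1})$.
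\begin{description}
\item[$(V',B')$ is a solver.] Suppose that $V'(f_j,w')=1$ and $B'(w')=C_{f_j}(x_j)$, for any $f_j$ and $x_j$. Then $x_1,\dots,x_j$ satisfy the first $j$ equations, although $V$ accepts. This contradicts the safety of the suffix.
\item[A key that defeats it extends the suffix.] If $V'(f_j,w')=0$ for all $w'$, then for all $f_1,\dots,f_{j-1}$ and all accepted $w$, the first $j-1$ equations have no solution. That is, $(f_j,\dots,f_k)$ is safe.
\end{description}
The solver consists of $V$, the circuits $B_i$, fewer than $k$ copies of $\calC$, and equality tests, so its size is at most $S$. Since $f_j$ is independent of the suffix, it defeats the solver with probability at least $1-\delta$.

Taking $j=k,\dots,1$ in turn, we find that $(f_1,\dots,f_k)$ is safe with probability at least $(1-\delta)^k$. The empty system of equations has a solution, so in this case $V$ accepts no $w$.
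\end{proof}

Let $\calC$ map $a$ bits to $m$ bits. A \emph{network} over $\calC$ is an acyclic circuit whose gates have $a$ input wires and $m$ output wires, subject to one rule: each input bit of the network, and each output bit of a gate, is read at most once, either by a gate or as an output of the network. Gate $j$ computes $C_{f_j}$. A network with $g$ gates is a keyed generator whose key consists of independent keys $f_1,\dots,f_g$.

\begin{theorem}[Networks Are Hard]\label{thm:network}
Let $\calC$ be $(S,\delta)$-hard, and consider a network over $\calC$ with $g$ gates and size $t$. If $S\ge\poly(S'+t)$, then the network is $(S',1-(1-\delta)^g)$-hard. In particular, it is $(S',g\delta)$-hard.
\end{theorem}
\begin{proof}
Number the gates so that any gate reading an output of gate $j$ has index less than $j$. Let $y$ be a candidate output of the network, and let $x_1,\dots,x_g\in\bits^a$. Give each input bit of the network, and each output bit of a gate, a \emph{target} value:
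\begin{itemize}
\item the corresponding bit of $y$, if it is read as an output of the network;
\item the corresponding bit of $x_i$, if it is read by gate $i$;
\item zero, if it is not read.
\end{itemize}
This is well defined because each bit is read at most once. The targets of the outputs of gate $j$ form a string $t_j(y,x_1,\dots,x_{j-1})$.

Suppose that $C_{f_j}(x_j)=t_j(y,x_1,\dots,x_{j-1})$ for all $j$, and set the inputs of the network to their targets. By induction on $j=g,\dots,1$, gate $j$ receives $x_j$ and outputs its targets. So the network outputs $y$.

Now let $(V,B)$ be a solver for the network, and put $B_j(w,x_1,\dots,x_{j-1}):=t_j(B(w),x_1,\dots,x_{j-1})$. If $V$ accepts $w$, then $B(w)$ is outside the range of the network, so~\eqref{eq:system} has no solution. Apply Lemma~\ref{lem:fresh}.
\end{proof}

We use two kinds of network. A \emph{chain} of $g$ gates starts with $a$ wires and repeatedly feeds the first $a$ unread wires to a new gate; it has $a+g(m-a)$ outputs. If a generator maps $a$ bits to at least $qa$ bits, a \emph{$q$-ary tree} of depth $D$ feeds $q$ disjoint $a$-bit blocks of each node's output to its children; it has $aq^D$ outputs.

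\begin{corollary}[The Stretch Does Not Matter]\label{cor:equiv}
For every integer $c\ge2$, $\Avoid[n,n^c]\in\SNP$ if and only if $\Avoid[n,n+1]\in\SNP$.
\end{corollary}
\begin{proof}
An algorithm for $n+1$ outputs handles $n^c$ outputs by ignoring the rest. For the converse, let the keys of $\calC$ be the $\kappa$-bit descriptions of circuits from $n$ to $n+1$ bits, uniformly distributed, with malformed descriptions read as the zero function. An algorithm for $\Avoid[n,n^c]$ gives a polynomial-size solver for the chain of $n^c-n$ gates that no key defeats. By Theorem~\ref{thm:network}, $\calC$ is not $(S,1-2^{-\kappa})$-hard for some polynomial $S$. So some solver for $\calC$ of size $S$ is defeated by no key, and it solves $\Avoid[n,n+1]$ on all these circuits.
\end{proof}

\begin{lemma}[More Rounds]\label{lem:rounds}
Let $\calC$ be $(S,\delta)$-hard and of size $s$, and let $S\ge\poly(S'+ks)$. With independent keys and $\lceil\log k\rceil$ extra seed bits encoding $j\in[k]$, the generator
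\[C^*_{f_1,\dots,f_k}(x,j):=C_{f_j}(x)\]
is $(S',k\delta)$-hard for $k$ rounds. (Unused encodings are read as $j=1$.)
\end{lemma}
\begin{proof}
Given a $k$-round solver $(V,B^*_1,\dots,B^*_k)$, put
\[B_j(w,x_1,\dots,x_{j-1}):=B^*_j\bigl(w,(x_1,1),\dots,(x_{j-1},j-1)\bigr).\]
A solution of~\eqref{eq:system} gives the solution $(x_1,1),\dots,(x_k,k)$ of the solver's own system. So~\eqref{eq:system} has no solution when $V$ accepts, and Lemma~\ref{lem:fresh} applies.
\end{proof}

\subsection{Any Stretch from One Demi-Bit}

\begin{theorem}[Main]\label{thm:main}
There is an absolute constant $c$ such that the following holds. Let $G:\bits^n\to\bits^N$ have size $s$ and be $(S,(1+1/p)2^n)$-weak, for an integer $p\ge1$. Let $\lambda\ge\max\{n,2\}$ and $1\le M,k\le2^\lambda$ be integers. Then there is a keyed generator, explicitly constructed from $G$, with
\begin{itemize}
\item uniformly random keys,
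\item seed length $O(pn\log(p\lambda))+\lceil\log k\rceil$, independent of $M$,
\item output length $M$ and size at most $kM(sp\lambda)^c$,
\end{itemize}
that is $(\ell,2^{-\lambda})$-hard for $k$ rounds whenever $(\ell kMsp\lambda)^c\le S$.
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:direct}, Lemma~\ref{lem:base}, Theorem~\ref{thm:network}, and Lemma~\ref{lem:rounds}, once each. Each costs a fixed polynomial in the size of the attacking circuit, and a large enough $c$ covers all four. We track the other parameters.

\emph{One bit of stretch.} Let $d$ be the least positive integer with
\[2^d\ge p(d+2)n+d+3\lambda+2.\]
Then $d=O(\log(p\lambda))$. Put $T:=p(d+2)$ and $a:=Tn+d$. Since $(1+1/p)^p\ge2$, Lemma~\ref{lem:direct} shows that every small adversary for $G^T$ rejects at least
\[(1+1/p)^T2^{Tn}\ge2^{Tn+d+2}=2^{a+2}\]
strings. Compose $G^T$ with the family of Lemma~\ref{lem:hash} for $m=a+1$. By Lemma~\ref{lem:base}, we get a keyed generator from $a$ to $a+1$ bits, of size $\poly(sp\lambda)$, that is hard with error
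\[\delta_0:=2^{a+1-2^d}\le2^{-3\lambda-1}.\]

\emph{Any stretch.} A chain of $a$ such gates maps $a$ bits to $2a$ bits. Arrange these chains in a binary tree of depth $D:=\max\{0,\lceil\log(M/a)\rceil\}$, and keep the first $M$ outputs. This is a single network with $a(2^D-1)<2M$ gates. By Theorem~\ref{thm:network}, it is hard with error at most $2M\delta_0\le2^{-2\lambda}$.

\emph{Any number of rounds.} Apply Lemma~\ref{lem:rounds} to this network. The seed length becomes $a+\lceil\log k\rceil$, the size is at most $kM\poly(sp\lambda)$, and the error is at most $k2^{-2\lambda}\le2^{-\lambda}$.
\end{proof}

Theorem~\ref{thm:intro} is the case $\lambda=n$. As in~\cite{Ila25}, one choice of keys then works against all proof systems.

\begin{corollary}
Suppose that a barely non-trivial demi-bits generator exists. For all polynomials $M$ and $k$, there is a polynomial-size family of circuits $\bits^r\to\bits^{M(r)}$ that is a proof complexity generator against, and $k(r)$-round pseudo-surjective for, every proof system.
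\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $n=\lambda=\lfloor r^\gamma\rfloor$. Choose the constant $\gamma>0$ so small that the seed length is at most $r$ for large $r$, and pad the seed with unused bits. Draw one key for each $r$. Fix a proof system and a polynomial length bound. For large $r$, the key fails to defeat the associated one-round or $k(r)$-round solver with probability at most $2\cdot2^{-\lfloor r^\gamma\rfloor}$. This is summable, so by the Borel--Cantelli lemma there are almost surely only finitely many failures. There are countably many proof systems and polynomial bounds.
\end{proof}

\begin{corollary}\label{cor:rounds}
Suppose that a barely non-trivial demi-bits generator exists, and let $\eps>0$. No polynomial-size family of $\lfloor\sigma^{1-\eps}\rfloor$-round solvers succeeds on all circuits of size at most $\sigma$ that have one more output than inputs.
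\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\lambda=n$ and $k=n^e$, taking $M$ to be the seed length plus one. The circuits have size at most $\sigma=kn^{O(1)}$, where the exponent does not depend on $e$. For large $e$ we have $k\ge\sigma^{1-\eps}$.
\end{proof}

If the theory $\mathsf{PV}_1$ proves the dual weak pigeonhole principle for polynomial-time functions, then $\Avoid$ has a polynomial-time solver with constantly many rounds~\cite{KPT91,ILW23}. So one demi-bit implies that it does not. This unprovability was previously derived from obfuscation~\cite{ILW23}, and from demi-bits generators of larger stretch secure against $\mathsf{AM}$~\cite{RWZ26}.

For $M$ at least twice the seed length, the key length in Theorem~\ref{thm:main} is optimal up to the factor $\poly(sp\lambda)$.

\begin{proposition}\label{prop:key}
Let $\calC$ map $a$ bits to $M$ bits and have key length $\kappa<k(M-a)$. Then $\calC$ has a $k$-round solver of size $\poly(kM)$ that no key defeats.
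\end{proposition}
\begin{proof}
Form a chain of $k$ gates, all with the same key. Over all keys and seeds it takes at most $2^{\kappa+a}$ values, and it has $a+k(M-a)$ output bits. Hardwire a string $y$ that it never outputs. Let $V$ always accept, and let $B_j$ propose the target $t_j(y,x_1,\dots,x_{j-1})$ from the proof of Theorem~\ref{thm:network}.
\end{proof}

\subsection{Hardness for Restricted Circuits}

\begin{theorem}[Trees of Projections]\label{thm:wires}
Let $G:\bits^n\to\bits^N$ be a demi-bits generator with $N\ge6n$. Put $q:=\lfloor N/3n\rfloor$, and let $D$ be a constant. Form a $q$-ary tree of depth $D$ in which each node computes $G|_I$ for its own uniformly random set $I$ of $qn$ output positions. This keyed generator has $nq^D$ outputs and is $(n^c,n^{-c})$-hard for every constant $c$ and all large $n$. If $G$ is $r$-local, then it is $r^D$-local.
\end{theorem}
\begin{proof}
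Let $H\subseteq\bits^N$ have density at least $1-\beta$. By Pajor's Lemma, $H$ shatters a uniformly random subset of $[N]$ with probability at least $1-\beta$. By Hoeffding's inequality, that subset has fewer than $qn\le N/3$ elements with probability at most $e^{-N/18}$. Subsets of shattered sets are shattered. So, by symmetry, $H$ shatters a uniformly random $qn$-element set with probability at least $1-\beta-e^{-N/18}$.

By Lemma~\ref{lem:base}, $G|_I$ is hard with error $\beta+e^{-N/18}$, where $\beta$ may be any inverse polynomial. The tree has polynomially many gates. Apply Theorem~\ref{thm:network}.
\end{proof}

\begin{theorem}\label{thm:nc0}
Let $G:\bits^n\to\bits^N$ be a $K$-weak demi-bits generator in $\NC^0$, and let $\eps>0$ and $c\ge2$ be constants.
\begin{enumerate}
\item If $N=O(n)$ and $K\ge2^{(1+\eps)n}$, then $\NC^0_r$-$\Avoid[n,cn]\notin\SNP$ for some constant $r$.
\item If $N\ge n^{1+\eps}$ and $K\ge2^{\eps N}$, then $\NC^0_r$-$\Avoid[n,n^c]\notin\SNP$ for some constant $r$.
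\end{enumerate}
\end{theorem}
\begin{proof}
Put $m:=\lceil(1+\eps/2)n\rceil$ in the first case and $m:=\lceil\eps N/2\rceil$ in the second. In both cases $\log K-m=\Omega(N)$. So for a large enough constant $b$ and all large $n$, the bound~\eqref{eq:local} is positive for $|H|\ge K$. By Lemma~\ref{lem:base}, $h\circ G$ is then an $\NC^0$ keyed generator from $n$ to $m$ bits that is hard against every polynomial size, with some error $\delta<1$.

In the first case, take a chain of $\lceil2c/\eps\rceil$ gates. In the second, take a tree of arity $\lfloor m/n\rfloor=\Omega(n^\eps)$ and depth $\lceil c/\eps\rceil$. Both networks have enough outputs, and we discard the surplus. Both have constant depth, and hence constant locality. By Theorem~\ref{thm:network}, each polynomial-size solver is defeated with probability at least $(1-\delta)^g>0$, where $g$ is the number of gates.
\end{proof}

Finally, we consider a single proof system $\calP$, viewed as a system for refuting CNFs. For a circuit $C$ whose outputs are distinct gates, let $[C=y]$ be the CNF with one variable for each input and gate and the usual clauses defining each gate, with the output variables set to $y$. Say that $\calP$ has \emph{restriction overhead} $u$ if a refutation of length at most $\ell$ of a CNF implies one of length at most $u(\ell)$ of each of its restrictions. Resolution and the other standard systems have polynomial overhead.

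\begin{theorem}\label{thm:fixed}
Let $\calP$ have restriction overhead $u$, and let $G:\bits^n\to\bits^N$ be a circuit. Let $H$ be the set of $z$ for which $[G=z]$ has no $\calP$-refutation of length at most $u(\ell)$. Draw $h$ from Theorem~\ref{thm:local}, and compute $h\circ G$ by adding new gates on top of $G$. With probability at least the bound~\eqref{eq:local}, no formula $[h\circ G=y]$ has a $\calP$-refutation of length at most $\ell$.
\end{theorem}
\begin{proof}
Suppose that $h(H)=\bits^m$. Given $y$, choose $z\in H$ with $h(z)=y$. In $[h\circ G=y]$, set the output gates of $G$ to $z$, and set the new gates to their values on $z$. The clauses of the new gates are satisfied, and what remains is $[G=z]$. So a refutation of length at most $\ell$ would contradict $z\in H$.
\end{proof}

In particular, if $H$ has density $1-\beta$ and $N$ is large, we keep $\lfloor(1-\eps)N\rfloor$ output bits with probability at least $1-\beta-2^{-\eps N/2}$. The locality grows by a factor of $O(\eps^{-1}\log\eps^{-1})$.

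\section{Hard Partial Truth Tables from One Demi-Bit}

In the problem $\PartialHard[\sigma,L]$~\cite{AS10}, the input is a domain $u_1,\dots,u_L\in\bits^\sigma$. The task is to label these points with bits so that no circuit of size at most $2\sigma$ agrees with all the labels. Li, Ren, and Zhong~\cite{LRZ26} derive the hardness of such problems from the nondeterministic hardness of learning. For general circuits, one demi-bit suffices.

\begin{theorem}\label{thm:partial}
If a barely non-trivial demi-bits generator exists, then $\PartialHard[\sigma,\sigma^c]\notin\SNP$ for every integer $c\ge2$. Moreover, there is a distribution on domains, efficiently samplable given the generator, on which every polynomial-size errorless nondeterministic heuristic succeeds with probability at most $2^{-\sigma^{\Omega(1)}}$.
\end{theorem}
\begin{proof}
Take the generator $C_f$ of Theorem~\ref{thm:main} with $k=1$, $\lambda=n$, and $M=L=\sigma^c$, where $n=\lfloor\sigma^\gamma\rfloor$ for a constant $\gamma>0$ chosen below. For large $\sigma$, its tree has depth $D\le\lceil\log L\rceil\le n$. Output bit $i$ depends only on the seed and on the keys of the $aD$ gates along one path of the tree. Let $u_i$ consist of $i$ and those keys.

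For each seed $x$, a circuit with $x$ hardwired can compute the $i$-th bit of $C_f(x)$ from $u_i$ by following the path. The size of this circuit and the length of $u_i$ are both $n^{O(1)}$, with an exponent independent of $c$. Choose $\gamma$ so that both are at most $\sigma$, and pad each $u_i$ to length $\sigma$.

Every string in $\Range(C_f)$ is now a labeling of $u_1,\dots,u_L$ computed by a circuit of size at most $2\sigma$. So an errorless heuristic for $\PartialHard$, run on this domain, is a solver for $\{C_f\}$. By Theorem~\ref{thm:main}, it has an accepting path with probability at most $2^{-n}$.
\end{proof}

\begin{remark}
The same proof rules out a polynomial-size nondeterministic test that accepts only hard labelings and accepts at least one labeling of every domain. Thus one demi-bit gives a barrier to $\NP$-natural proofs for \emph{partial} functions on arbitrary domains. The corresponding question for total functions, asked by Rudich~\cite{Rud97}, remains open.
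\end{remark}

\begin{thebibliography}{KKMP21}
\small
\bibitem[ABRW04]{ABRW04} M.~Alekhnovich, E.~Ben-Sasson, A.~Razborov, and A.~Wigderson. Pseudorandom generators in propositional proof complexity. \emph{SIAM J.\ Comput.}\ 34(1), 2004.
\bibitem[AS10]{AS10} V.~Arvind and S.~Srinivasan. Circuit lower bounds, help functions, and the remote point problem. \emph{ICS}, 2010.
\bibitem[CL24]{CL24} Y.~Chen and J.~Li. Hardness of range avoidance and remote point for restricted circuits via cryptography. \emph{STOC}, 2024.
\bibitem[GGM86]{GGM86} O.~Goldreich, S.~Goldwasser, and S.~Micali. How to construct random functions. \emph{J.\ ACM} 33(4), 1986.
\bibitem[GGRT26]{GGRT26} M.~Garl\'{\i}k, S.~Gryaznov, H.~Ren, and I.~Tzameret. The weak rank principle: lower bounds and applications. arXiv:2608.08760, 2026.
\bibitem[Ila25]{Ila25} R.~Ilango. The Oracle Derandomization Hypothesis is false (and more) assuming no natural proofs. ECCC TR25-190, 2025.
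\bibitem[ILW23]{ILW23} R.~Ilango, J.~Li, and R.~Williams. Indistinguishability obfuscation, range avoidance, and bounded arithmetic. \emph{STOC}, 2023.
\bibitem[KKMP21]{KKMP21} R.~Kleinberg, O.~Korten, D.~Mitropolsky, and C.~Papadimitriou. Total functions in the polynomial hierarchy. \emph{ITCS}, 2021.
\bibitem[KLOR26]{KLOR26} O.~Korten, J.~Li, I.~C.~Oliveira, and H.~Ren. Approximate counting and the provability of combinatorial principles. arXiv:2611.33356, 2026.
\bibitem[KM78]{KM78} M.~Karpovsky and V.~Milman. Coordinate density of sets of vectors. \emph{Discrete Math.}\ 24, 1978.
\bibitem[Kor21]{Kor21} O.~Korten. The hardest explicit construction. \emph{FOCS}, 2021.
\bibitem[KPT91]{KPT91} J.~\Kraj, P.~Pudl\'ak, and G.~Takeuti. Bounded arithmetic and the polynomial hierarchy. \emph{Ann.\ Pure Appl.\ Logic} 52, 1991.
\bibitem[Kra01]{Kra01} J.~\Kraj. On the weak pigeonhole principle. \emph{Fund.\ Math.}\ 170, 2001.
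\bibitem[Kra04]{Kra04} J.~\Kraj. Dual weak pigeonhole principle, pseudo-surjective functions, and provability of circuit lower bounds. \emph{J.\ Symb.\ Log.}\ 69(1), 2004.
\bibitem[Kra26]{Kra26} J.~\Kraj. Failure of the strong feasible disjunction property. arXiv:2604.04830, 2026.
\bibitem[Lau83]{Lau83} C.~Lautemann. BPP and the polynomial hierarchy. \emph{Inform.\ Process.\ Lett.}\ 17, 1983.
\bibitem[LRZ26]{LRZ26} X.~Li, H.~Ren, and Y.~Zhong. Many proof complexity generators inside one demi-bits generator. arXiv:2609.23228, 2026.
\bibitem[Paj85]{Paj85} A.~Pajor. \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}. Hermann, 1985.
\bibitem[Raz15]{Raz15} A.~Razborov. Pseudorandom generators hard for $k$-DNF resolution and polynomial calculus resolution. \emph{Ann.\ of Math.}\ 181, 2015.
\bibitem[RSW22]{RSW22} H.~Ren, R.~Santhanam, and Z.~Wang. On the range avoidance problem for circuits. \emph{FOCS}, 2022.
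\bibitem[Rud97]{Rud97} S.~Rudich. Super-bits, demi-bits, and NP/qpoly-natural proofs. \emph{RANDOM}, 1997.
\bibitem[RWZ26]{RWZ26} H.~Ren, Y.~Wang, and Y.~Zhong. Hardness of range avoidance and proof complexity generators from demi-bits. \emph{ITCS}, 2026.
\bibitem[TZ24]{TZ24} I.~Tzameret and L.-M.~Zhang. Stretching demi-bits and nondeterministic-secure pseudorandomness. \emph{ITCS}, 2024.
\end{thebibliography}

\end{document}
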